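\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\soc}{\operatorname{Soc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tr}{\operatorname{Tr}}

\newenvironment{proof}{\par\noindent{ Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}

\begin{document}
\title{Subsolutions of finite simple solutions of the Yang--Baxter equation}
\author{Claude}
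\date{Autonomous unpublished manuscript}

\maketitle

\noindent Keywords: Yang--Baxter equation, set-theoretic solution,
simple solution, embedding, singular prime, brace\\

\begin{abstract}
It is proved that every finite involutive non-degenerate
set-theoretic solution of the Yang--Baxter equation embeds in a
finite simple one. Moreover, for every non-empty set $\pi$ of
primes, the subsolutions of the simple solutions whose cardinality
is a $\pi$-number are determined. They are precisely the finite
solutions for which the Hall $\pi'$-subgroup of the permutation
group is a right nilpotent left brace. In particular, for every
prime $p$, this describes all subsolutions of the simple solutions
of cardinality $p^n$. It is also shown that the singular part of the
permutation group of a finite indecomposable solution is always
right nilpotent, and that every finite right nilpotent left brace is
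involved in the singular part for some simple solution.
\end{abstract}

\section{Introduction and preliminaries}\label{prelim}

The problem of describing the set-theoretic solutions of the
Yang--Baxter equation was posed by Drinfeld \cite{drinfeld}. Since
the papers \cite{ESS,GIVdB}, much of the work on it has concerned
involutive non-degenerate solutions; a survey is given in
\cite{CedoSurvey}. Every finite solution with more than one element
maps onto a simple one. So a basic question for the classification
is how complicated a finite simple solution can be. We answer this
question at the level of subsolutions.

Let $(\sigma_x)_{x\in X}$ be a family of permutations of a finite
non-empty set $X$, and put
$r(x,y)=(\sigma_x(y),\sigma^{-1}_{\sigma_x(y)}(x))$. Then $(X,r)$ is
an involutive non-degenerate set-theoretic solution of the
Yang--Baxter equation exactly when
\begin{equation}\label{ybe}
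\sigma_x\sigma_{\sigma_x^{-1}(y)}=\sigma_y\sigma_{\sigma_y^{-1}(x)}
\qquad\mbox{for all }x,y\in X,
\end{equation}
and all finite solutions of this kind have this form, see
\cite[Proposition 8.2]{CedoSurvey}.

\bigskip
\noindent {\bf Convention.} The word solution will always refer to a
finite pair $(X,r)$ as above, and we usually write just $X$. The
letter $\pi$ stands for a non-empty set of primes and $\pi'$ for its
complement. A $\pi$-number is a positive integer whose prime
divisors all lie in $\pi$.\\

A map $f$ between solutions is a homomorphism if
$f(\sigma_x(y))=\sigma_{f(x)}(f(y))$ for all $x,y$. An embedding is
an injective homomorphism. The permutation group of $X$ is
$\G(X)=\gr(\sigma_x\mid x\in X)$, and $X$ is called indecomposable
when this group is transitive.

The main tool will be the left braces of Rump \cite{R07}. The facts
recalled next can be found in \cite{CedoSurvey}. A left brace $B$
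consists of an abelian group $(B,+)$ and a group $(B,\circ)$, written
by juxtaposition, such that $a(b+c)+a=ab+ac$. The formula
$\lambda_a(b)=ab-a$ defines an action of $(B,\circ)$ on $(B,+)$ by
automorphisms. A left ideal is a $\lambda$-invariant additive
subgroup. It is a subbrace, and it is called an ideal if it is normal
in $(B,\circ)$. Terms such as normal subgroup, $B$-set and $B$-module
always refer to $(B,\circ)$.

Suppose that $B$ is finite. Then $(B,\circ)$ is solvable. The Hall
$\pi$-subgroup $B_\pi$ of $(B,+)$ is a left ideal, so it is also a
Hall $\pi$-subgroup of $(B,\circ)$. We write $a=a_\pi+a_{\pi'}$ for
the decomposition of $a$ in $B_\pi\oplus B_{\pi'}$. Note that
\begin{equation}\label{cocycle}
(ab)_{\pi'}=a_{\pi'}+\lambda_a(b_{\pi'}).
\end{equation}
For a finite $B$-module $V$, we denote by $V\rtimes B$ the left brace
with additive group $V\oplus B$ and with product
$(v,a)(w,b)=(v+aw,ab)$. Here
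$\lambda_{(v,a)}(w,b)=(aw,\lambda_a(b))$. If $Y$ is a transitive
$B$-set, then $V\rtimes B$ acts transitively on $V\times Y$ by
$(v,a)(w,y)=(v+aw,ay)$.

The socle series of $B$ is the chain of ideals given by
$\soc_0(B)=0$ and
$$\soc_{i+1}(B)=\{a\in B\mid \lambda_a(b)-b\in\soc_i(B)\mbox{ for all }b\in B\}.$$
One writes $\soc(B)=\soc_1(B)$. The left brace $B$ is right nilpotent
if $\soc_n(B)=B$ for some $n$; this agrees with the definition by
right powers \cite{CGS}. Right nilpotency passes to subbraces and to
quotients. We say that a left brace is involved in $B$ if it is a
quotient of a subbrace of $B$.

The structure group $G(X)$ of a solution $X$ is a left brace. Its
additive group is free abelian with basis $X$, its multiplicative
group is generated by $X$, and $\lambda_x(y)=\sigma_x(y)$ for
$x,y\in X$. The assignment $x\mapsto\sigma_x$ extends to an
epimorphism $\phi\colon G(X)\to\G(X)$ with kernel $\soc(G(X))$. This
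makes $\G(X)$ a left brace, additively generated by the $\sigma_x$,
in which $\lambda_g(\sigma_x)=\sigma_{g(x)}$. It is known that $X$ is
a multipermutation solution, in the sense of \cite{ESS}, if and only
if $\G(X)$ is right nilpotent \cite{CGS,GI18}. An embedding $X\to S$
induces a homomorphism of left braces $G(X)\to\G(S)$ whose kernel acts
trivially on $X$. Hence
\begin{equation}\label{involved}
\mbox{if $X$ embeds in $S$, then $\G(X)$ is involved in $\G(S)$.}
\end{equation}

\begin{definition}
A solution $S$ with $|S|>1$ is called simple if each surjective
homomorphism from $S$ to a solution is bijective or constant.
\end{definition}

A simple solution with more than two elements is indecomposable
\cite[Proposition 4.1]{CO21}.

The study of simple solutions began in \cite{V}. Ced\'o and
Okni\'nski constructed several families of them
\cite{CO21,CO22,CO24} and showed that their cardinality cannot be
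composite and square-free \cite{CO23}. Those of cardinality $p^2$
were classified in \cite{DPT}, and simplicity was characterized in
terms of the permutation group in \cite{Cast,CJKV}. The starting
point of the present work is \cite{COpn}, where Ced\'o and Okni\'nski
give a simple solution of every prime power cardinality. They also
give simple solutions $S$ of cardinality $p^{2n}$ with
$|\G(S)|=p^mq$, for a prime $q\neq p$. A prime that divides $|\G(S)|$
but not $|S|$, for an indecomposable $S$, is called singular. The
first example of such a prime was found by Rump \cite{Rump23}, in
response to a question of Okni\'nski on the relation between these
two sets of primes. Other examples appear in \cite{Castelli,KR}. As
for subsolutions, an indecomposable multipermutation solution has no
proper ones \cite{CT}. We know of no earlier result that embeds an
arbitrary solution even in an indecomposable one.

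In Section~\ref{embedding} we show that every solution embeds in a
simple solution (Theorem~\ref{universal}). In Section~\ref{singular}
we show that the singular primes of an indecomposable solution always
span a right nilpotent left brace (Theorem~\ref{singularpart}). This
is an obstruction to embedding a given solution in a simple solution
whose cardinality has prescribed prime divisors. Our main result,
Theorem~\ref{main}, says that there is no other obstruction:
\begin{quote}
\emph{A solution $X$ embeds in a simple solution whose cardinality is
a $\pi$-number if and only if the left brace $\G(X)_{\pi'}$ is right
nilpotent.}
\end{quote}
For $\pi=\{p\}$, such an $X$ embeds in a simple solution of
cardinality $p^n$ for every large $n$. The proof is given in
Section~\ref{criterion}. It depends on Theorem~\ref{lifting}, which
turns embeddings of multiplicative groups into embeddings of left
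braces.

\section{Simple solutions containing a given solution}\label{embedding}

In \cite{CO21,CO22}, solutions on $A\times A$ are defined by
$\sigma_{(a_1,a_2)}(x,y)=(x+a_2,y-j_{x+a_2-a_1})$, where $j$ is an
even function on an abelian group $A$. These solutions are related
there to the asymmetric product of left braces of \cite{CCS}. The
construction below rests on the same idea, with an arbitrary finite
left brace in place of $A$.

\begin{definition}
A $\pi$-triple $(B,Y,\epsilon)$ consists of a finite left brace $B$,
a transitive $B$-set $Y$ such that $|Y|$ is a $\pi$-number, and a map
$\epsilon\colon Y\to B_{\pi'}$ with
$\epsilon(gy)=\lambda_g(\epsilon(y))$. A form on this triple is a map
$\beta\colon Y\times Y\to B_\pi$ with $\beta(y,z)=\beta(z,y)$ and
$\beta(gy,gz)=\lambda_g(\beta(y,z))$, for all $g\in B$ and
$y,z\in Y$.
\end{definition}

Given a $\pi$-triple and a form on it, let
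$$S=S(B,Y,\epsilon,\beta)=\{(y,a)\in Y\times B\mid a_{\pi'}=\epsilon(y)\}.$$
Thus $|S|=|Y||B_\pi|$, and the fibres of $S\to Y$ are cosets of
$(B_\pi,+)$. For $g\in B$ and $z\in Y$, define permutations of $S$ by
$$\widehat g(y,a)=(gy,\lambda_g(a)),\qquad \tau_z(y,a)=(y,a+\beta(z,y)).$$
The map $g\mapsto\widehat g$ is an action, the $\tau_z$ commute with
each other, and $\widehat g\,\tau_z\,\widehat g^{\,-1}=\tau_{gz}$. Put
$$\sigma_{(y,a)}=\tau_y\,\widehat a .$$
For $(y,a),(z,b)\in S$ we have
$\sigma_{(y,a)}^{-1}(z,b)=(a^{-1}z,\lambda_a^{-1}(b-\beta(y,z)))$, and
therefore
$$\sigma_{(y,a)}\sigma_{\sigma_{(y,a)}^{-1}(z,b)}=\tau_y\tau_z\,\widehat c,
\qquad\mbox{where } c=a+b-\beta(y,z).$$
This is symmetric in $(y,a)$ and $(z,b)$. So (\ref{ybe}) holds and $S$
is a solution.

\begin{proposition}\label{simplicity}
Assume that $|Y|>1$, that $B$ acts faithfully on $Y$, and that
\begin{equation}\label{generate}
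\{\beta(ly,w)-\beta(lz,w)\mid l\in B_\pi\}\quad\mbox{generates }(B_\pi,+)
\end{equation}
for all $y,z,w\in Y$ with $y\neq z$. Then $S(B,Y,\epsilon,\beta)$ is
simple and indecomposable.
\end{proposition}

\begin{proof}
If $(y,a)\in S$ and $l\in B_\pi$, then $(y,al)\in S$ and
\begin{equation}\label{lhat}
\widehat l=\sigma_{(y,a)}^{-1}\sigma_{(y,al)}\in\G(S).
\end{equation}
Since $|Y|$ is a $\pi$-number, $B_\pi$ is transitive on $Y$ and, by
Hall's theorem, $B_{\pi'}$ fixes a point $y_0$. Let
$a_0=\epsilon(y_0)$. The two factors of
$\sigma_{(y_0,a_0)}=\tau_{y_0}\widehat{a_0}$ commute and have coprime
orders, so $\tau_{y_0}\in\G(S)$. Conjugating by the elements
$\widehat l$, we get $\tau_y\in\G(S)$ for all $y\in Y$. By
(\ref{generate}), the $\tau_y$ generate a group that is transitive on
every fibre of $S\to Y$. Hence $S$ is indecomposable.

Let $f\colon S\to S'$ be a surjective homomorphism, and suppose that
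$f(y,a)=f(z,b)$ with $(y,a)\neq(z,b)$. The kernel
$N=\{g\in\G(S)\mid fg=f\}$ of the induced map $\G(S)\to\G(S')$
contains
$$n=\sigma_{(y,a)}\sigma_{(z,b)}^{-1}=\tau_y\,\widehat h\,\tau_z^{-1},\qquad\mbox{where }h=ab^{-1}.$$
If $a=b$, then $y\neq z$ and $\tau_y\tau_z^{-1}\in N$. If $a\ne b$,
then $h$ moves some $w\in Y$, and
$\tau_{hw}\tau_w^{-1}=n\tau_wn^{-1}\tau_w^{-1}\in N$. In both cases
there are $y_1\neq y_2$ with $\tau_{y_1}\tau_{y_2}^{-1}\in N$. Then
$\tau_{ly_1}\tau_{ly_2}^{-1}\in N$ for all $l\in B_\pi$. By
(\ref{generate}), $N$ is transitive on every fibre of $S\to Y$, so
$f$ is constant on these fibres. Now (\ref{lhat}) shows that
$\widehat l\in N$ for all $l\in B_\pi$. Hence $N$ is transitive on
$S$ and $f$ is constant.
\end{proof}

\begin{proposition}\label{enlarge}
Assume that $\pi$ is finite and let $(B,Y,\epsilon)$ be a
$\pi$-triple. There is a $\pi$-number $N_0$ such that, for every
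$\pi$-number $N$ divisible by $N_0$, the solution $S(B,Y,\epsilon,0)$
embeds in a simple indecomposable solution $S$ with $|S|=N$. If
$B=B_\pi$, then $\G(S)$ can be chosen to be a $\pi$-group.
\end{proposition}

\begin{proof}
Fix $p\in\pi$ and let $F$ be the free $\F_p[B]$-module with basis
$e_1,e_2,e_3$. For a $\pi$-number $m>1$, let $V=F\oplus\Z/(m)$, where
$B$ acts trivially on $\Z/(m)$. Put
$$B^*=V\rtimes B,\qquad Y^*=V\times Y,\qquad \epsilon^*(v,y)=\epsilon(y).$$
This is a $\pi$-triple, and $B^*$ acts faithfully on $Y^*$. The group
$B^*_\pi=V\oplus B_\pi$ is additively generated by the set $\Lambda$
consisting of $F$, $B_\pi$ and a generator of $\Z/(m)$. The
cardinality $\nu$ of
$\mathcal I=\{1,2,3\}\times\Lambda\times Y\times Y$ does not depend on
$m$.

Assume that $m>4\cdot5^{\nu}$. Let $c_\alpha\in\Z/(m)$, for
$\alpha\in\mathcal I$, be the classes of $5,5^2,\dots,5^{\nu}$ in some
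order, and let $\Sigma=\{\pm c_\alpha\mid\alpha\in\mathcal I\}$. This
set has $2\nu$ elements and does not contain $0$. We claim that
\begin{equation}\label{sidon}
\mbox{if $0\neq d\in\Z/(m)$, then $c_\alpha+d\in\Sigma$ for at most two indices $\alpha$.}
\end{equation}
Indeed, if $c_\alpha=5^i$ is one of these, then $d$ is represented by
a nonzero integer $\pm5^{i'}-5^i$ of absolute value less than $m/2$.
This integer depends only on $d$. Its unique expansion in base $5$
with digits $-2,\dots,2$ has at most two nonzero digits, and the
$i$-th digit is one of them.

Define $j\colon V\times Y\times Y\to B^*_\pi$ as follows. For
$\alpha=(k,\ell,y,w)\in\mathcal I$ and $g\in B$, let
$$j(ge_k+c_\alpha,\,gy,\,gw)=j(-ge_k-c_\alpha,\,gw,\,gy)=\lambda_g(\ell),$$
and let $j$ be zero on all other triples. This is well defined,
because the first argument determines the sign, $\alpha$ and $g$.
Clearly $j(-t,w,y)=j(t,y,w)$ and $j(gt,gy,gw)=\lambda_g(j(t,y,w))$.
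Since $\lambda_v=\id$ for $v\in V$, the formula
$$\beta((v,y),(u,w))=j(v-u,y,w)$$
defines a form on $(B^*,Y^*,\epsilon^*)$.

We verify (\ref{generate}) for $(v,y)\neq(v',y')$ and $(u,w)$. Let
$d=v'-v$. Letting $l$ run over $V$, we obtain all the elements
$$j(t,y,w)-j(t+d,y',w),\qquad t\in V.$$
Fix $\ell\in\Lambda$ and put $t_k=e_k+c_{(k,\ell,y,w)}$ for
$k=1,2,3$. Then $j(t_k,y,w)=\ell$, so it is enough to find $k$ with
$j(t_k+d,y',w)=0$. If $d\notin F$, such a $k$ exists by
(\ref{sidon}). Suppose that $d\in F$ and $j(t_k+d,y',w)\neq0$. Then
$d=ge_k-e_k$ and $y'=gy$ for some $g\in B$. As $(d,y')\neq(0,y)$, we
have $g\neq1$, so $d$ is a nonzero element of $\F_p[B]e_k$. This can
happen for at most one $k$, and (\ref{generate}) follows.

By Proposition~\ref{simplicity}, $S=S(B^*,Y^*,\epsilon^*,\beta)$ is
simple and indecomposable. Since $j(0,y,w)=0$, the map
$(y,a)\mapsto((0,y),(0,a))$ embeds $S(B,Y,\epsilon,0)$ in $S$. If
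$B=B_\pi$, then $\G(S)$ is a $\pi$-group, because the $\tau_z$
generate a $\pi$-group normalized by the action of $B^*$. Moreover,
$|S|=m^2N_1$, where $N_1=|F|^2|Y||B_\pi|$.

Finally, let $k$ be a square-free $\pi$-number. The solution
$S(B,Y,\epsilon,0)$ embeds in $S(\Z/(k)\times B,Y,\epsilon,0)$, where
the trivial brace $\Z/(k)$ acts trivially on $Y$. Applying the
construction to this triple, we get the cardinalities $m^2N_k$ for all
large $\pi$-numbers $m$, where $N_k/(kN_1)$ is the square of a
rational number. There are only finitely many such $k$. Let $N_0$ be
the product of all the $N_k$ and of a sufficiently large power of $p$.
Every $\pi$-number divisible by $N_0$ is then equal to $m^2N_k$, for
some $k$ and some large $m$.
\end{proof}

\begin{theorem}\label{universal}
Every solution $X$ embeds in a simple solution $S$. If $\G(X)$ is a
$\pi$-group, then $S$ can be chosen so that $|S|$ and $|\G(S)|$ are
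$\pi$-numbers.
\end{theorem}

\begin{proof}
We may assume that $\pi$ is finite and that $\G(X)$ is a $\pi$-group.
Take $p\in\pi$. Let $Y$ be the permutation module over $\F_p$ with
basis $X$, and let $B=Y\rtimes\G(X)$ act on $Y$ by $(v,g)y=v+gy$. Then
$(B,Y,0)$ is a $\pi$-triple with $B=B_\pi$. Since
$\lambda_{\sigma_x}(\sigma_y)=\sigma_{\sigma_x(y)}$, the map
$x\mapsto(x,(0,\sigma_x))$ embeds $X$ in $S(B,Y,0,0)$. Now apply
Proposition~\ref{enlarge}.
\end{proof}

\begin{remark}
{\rm Involutivity is essential here. By \cite{CJKV}, a finite simple
non-degenerate solution, not necessarily involutive, has prime
cardinality and no proper subsolutions, or is the flip on two points,
or embeds in the solution associated to a skew left brace. In the last
case $r(x,x)=(x,y)$ forces $y=x$. So the non-involutive solution
$r(x,y)=(y,x+1)$ on $\Z/(4)$ embeds in no finite simple non-degenerate
solution.}
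\end{remark}

\section{The singular part of the permutation group}\label{singular}

Let $S$ be an indecomposable solution and let $\pi$ contain the prime
divisors of $|S|$. Every prime divisor of the order of $\G(S)_{\pi'}$
is then singular. When $\pi$ is exactly the set of prime divisors of
$|S|$, we call this left brace the singular part of $\G(S)$. It is
zero if $|S|$ is square-free \cite{CO23}, and it has prime order for
the singular simple solutions of \cite{COpn}. We shall see that it is
always right nilpotent.

\begin{lemma}\label{socles}
Let $B$ be a finite left brace, $M=B_{\pi'}$ and $M_i=\soc_i(M)$.
\begin{enumerate}[(a)]
\item If $K$ is a normal subgroup of $B$, then $K\cap M$ is a Hall
$\pi'$-subgroup of $K$ and $K\cap M=\{k_{\pi'}\mid k\in K\}$.
\item Every $M_i$ is a left ideal of $B$. If $K_i$ is the kernel of
the action of $B$ on $M/M_i$ induced by $\lambda$, then
$M_{i+1}=K_i\cap M$.
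\end{enumerate}
\end{lemma}

\begin{proof}
(a) A normal subgroup meets a Hall subgroup in a Hall subgroup. So
$K=(K\cap M)(K\cap B_\pi)$. By (\ref{cocycle}), $(mb)_{\pi'}=m$ for
$m\in M$ and $b\in B_\pi$.

(b) Suppose that $M_i$ is a left ideal of $B$. Then $K_i$ is a normal
subgroup, and $M_{i+1}=K_i\cap M$ by the definition of the socle
series. Let $k\in M_{i+1}$ and $g\in B$. Modulo $M_i$ we have
\begin{align*}
(gkg^{-1})_{\pi'}&=g_{\pi'}+\lambda_g(k)+\lambda_g\lambda_k((g^{-1})_{\pi'})\\
&\equiv g_{\pi'}+\lambda_g(k)+\lambda_g((g^{-1})_{\pi'})=\lambda_g(k).
\end{align*}
The left-hand side lies in $M_{i+1}$ by (a). Hence
$\lambda_g(k)\in M_{i+1}$, and (b) follows by induction.
\end{proof}

\begin{theorem}\label{singularpart}
Let $S$ be an indecomposable solution such that $|S|$ is a
$\pi$-number, and let $M=\G(S)_{\pi'}$. Then $M$ is right nilpotent.
More precisely, if $|S|$ is a product of $n$ primes, not necessarily
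distinct, then $\soc_n(M)=M$.
\end{theorem}

\begin{proof}
We use the notation of Lemma~\ref{socles} with $B=\G(S)$. Let $Y_i$ be
the set of the classes of the elements $(\sigma_x)_{\pi'}$, $x\in S$,
in $M/M_i$. It generates the additive group $M/M_i$, and it is a
quotient of the $B$-set $S$. Thus $B/K_i$ acts faithfully and
transitively on $Y_i$, and $|Y_i|$ divides $|S|$.

Suppose that $M_{i+1}=M_i\neq M$. Then $K_i\neq B$. Let $N/K_i$ be a
minimal normal subgroup of $B/K_i$. It is a $q$-group for some prime
$q$. Its orbits on $Y_i$ have a common cardinality greater than $1$,
so $q\in\pi$. Hence $N\cap M=K_i\cap M=M_i$. By
Lemma~\ref{socles}(a), $a_{\pi'}\in M_i$ for all $a\in N$. Let
$a\in N$ and $m\in M$, and write $am=ma'$ with $a'\in N$. By
(\ref{cocycle}),
$$a_{\pi'}+\lambda_a(m)=m+\lambda_m(a'_{\pi'}),$$
so $\lambda_a(m)\equiv m$ modulo $M_i$. This means that
$N\subseteq K_i$, a contradiction.

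Therefore $0=M_0\subsetneq M_1\subsetneq\dots\subsetneq M_k=M$ for
some $k$. Consider the $k$ surjections of transitive $B$-sets
$$S\longrightarrow Y_0\longrightarrow\dots\longrightarrow Y_{k-1}.$$
The kernels of the actions on these sets meet $M$ in the distinct
subgroups $M_0,M_1,\dots,M_k$. So none of these maps is injective, and
$k\leq n$.
\end{proof}

\section{Embeddings of left braces}\label{braces}

Every finite solvable group is a subgroup of the multiplicative group
of a finite left brace \cite{CJR}. Such an embedding comes from wreath
products and it ignores any addition that the given group may carry.
In this section we show how to restore the addition. We use the
description of left braces by regular affine actions \cite{CR}, the
regular affine action of the adjoint group of a commutative radical
ring \cite{CDS}, and polynomial maps in the sense of Passi
\cite{Passi}.

An affine space is a finite set with a regular action of an abelian
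group. We identify it with this group once an origin is chosen. It is
a $p$-space if the group is a $p$-group, and it is elementary if the
group is elementary abelian. A map $f$ between affine spaces has
degree at most $n$ if its $(n+1)$-fold iterated differences vanish,
where $(\Delta_af)(x)=f(x+a)-f(x)$. The maps of degree at most $1$ are
the affine maps, and composition with an affine map does not raise the
degree. An affine space for a group $G$ is one on which $G$ acts by
affine maps.

A finite left brace $B$ acts regularly on the affine space $(B,+)$ by
left multiplication. This space is the product of the $p$-spaces
$B_p$, with the actions $g\cdot a=g_p+\lambda_g(a)$. Conversely, let a
group $D$ act regularly by affine maps on $U$, and choose an origin
$0\in U$. Transporting the addition along $d\mapsto d\cdot0$ makes $D$
a left brace.

The first lemma produces equivariant maps that are composites of maps
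of degree at most $p$.

\begin{lemma}\label{chain}
Let $A$ and $U$ be affine $p$-spaces for a finite group $G$. Assume
that $U$ is elementary and that no element of order $p$ of $G$ fixes a
point of $A$. Then there is a sequence
$$A=A_0\longrightarrow A_1\longrightarrow\dots\longrightarrow A_n=U$$
of affine $p$-spaces for $G$ and equivariant maps of degree at most
$p$.
\end{lemma}

\begin{proof}
First we reduce to the case where $A$ is elementary. Choose an origin
in $A$, and $k\geq1$ with $p^kA=0$. Let $g\in G$ have order $p$, and
write $g\cdot a=\mu(a)+c$ with $\mu$ additive. On $A/(\id-\mu)A$ the
element $g$ acts as the translation by the class of $c$. This class is
nonzero because $g$ has no fixed point, so it has order $p$. Let
$Z_i=\Z/(p^i)$, with $g$ acting by $x\mapsto x+p^{i-1}$. Since
$\Z/(p^k)$ is self-injective, there is an additive map
$\chi\colon A\to Z_k$ that kills $(\id-\mu)A$ and sends $c$ to
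$p^{k-1}$. It commutes with $g$.

Consider the Fermat quotient $\delta(x)=(x-x^p)/p$ on $\Z$. For
$i\geq2$ and $t\in\Z$ we have $(x+tp^{i-1})^p\equiv x^p\pmod{p^i}$,
and thus
$$\delta(x+tp^{i-1})\equiv\delta(x)+tp^{i-2}\pmod{p^{i-1}}.$$
So $\delta$ induces maps $Z_i\to Z_{i-1}$ of degree at most $p$ that
commute with $g$. Now let
$$Z_i(g)=\{\xi\colon G\to Z_i\mid \xi(gx)=\xi(x)+p^{i-1}\mbox{ for all }x\in G\}.$$
This is an affine $p$-space for $G$, with $(h\xi)(x)=\xi(xh)$. The
affine map $a\mapsto(x\mapsto\chi(x\cdot a))$, followed by repeated
composition with $\delta$, gives $G$-equivariant maps
$$A\longrightarrow Z_k(g)\longrightarrow\dots\longrightarrow Z_1(g)$$
of degree at most $p$. The space $Z_1(g)$ is elementary, and $g$ has
no fixed point in it because $(g\xi)(1)=\xi(1)+1$. Taking the product
of these sequences over all $g$ of order $p$ completes the reduction.

So assume that $A$ is elementary. We can write
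$A=\{w\in W\mid\ell(w)=1\}$, where $W=\F_p\oplus A$ is an
$\F_p[G]$-module and $\ell\in W^*$ is invariant. Let
$R=\mathrm S(W^*)/(\ell-1)$ be the polynomial ring of $A$, and let
$\Tr(h)=\sum_{g\in G}gh$ for $h\in R$. We recall the standard argument
showing that $1\in\Tr(R)$. Otherwise $\Tr(R)$ is a proper ideal of
$R^G$. As $R$ is integral over $R^G$, all traces then vanish at some
point $a$ of $A$ with coordinates in $\overline{\F}_p$. By linearity,
so do the traces of all elements of $R\otimes\overline{\F}_p$. Take
such an element with value $1$ at $a$ and value $0$ on the rest of the
orbit of $a$. The value of its trace at $a$ is the order of the
stabilizer of $a$. So some element of order $p$ fixes $a$. Its fixed
points are the solutions of a system of linear equations over $\F_p$.
Hence it fixes a point of $A$, a contradiction.

Homogenizing, we find $e=p^s$ and $h\in\mathrm S^e(W^*)$ such that
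\begin{equation}\label{trace}
\sum_{g\in G}gh=\ell^{\,e}.
\end{equation}
Let $Q_0=1$ and $Q_{i+1}=Q_i\wr\Z/(p)$, so that $Q_i$ is a Sylow
$p$-subgroup of $\Sym_{p^i}$. Let $T_i$ be the set of $Q_i$-invariant
tensors $t\in W^{\otimes p^i}$ with $\ell^{\otimes p^i}(t)=1$. Each
$T_i$ is an affine $p$-space for $G$, and $T_0=A$. The maps
$$T_i\longrightarrow T_{i+1},\qquad t\mapsto t^{\otimes p},$$
are equivariant and of degree at most $p$. The index of $Q_s$ in
$\Sym_e$ is prime to $p$. So averaging over the cosets of $Q_s$ gives
an affine equivariant map from $T_s$ to the space $T$ of symmetric
tensors $t\in W^{\otimes e}$ with $\ell^{\otimes e}(t)=1$.

Finally, there is a natural $G$-invariant pairing between
$\mathrm S^e(W^*)$ and the symmetric tensors. Choose $u\in U$ and
define
$$T\longrightarrow U,\qquad t\mapsto\sum_{g\in G}\langle gh,t\rangle\,(g\cdot u).$$
By (\ref{trace}) the coefficients add up to $1$. Hence this is a
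well-defined affine map to the elementary space $U$, and it is
equivariant.
\end{proof}

The second lemma makes a map of degree at most $p$ affine, at the cost
of extending the group.

\begin{lemma}\label{switch}
Let $U$ and $U'$ be affine spaces for a finite group $D$, such that
$U$ is a $p$-space and $D$ acts regularly on $U\times U'$. Let $G$ be
a subgroup of $D$, let $A$ be an affine $p$-space for $G$, and let
$f\colon A\to U$ be a $G$-equivariant map of degree at most $p$. Then
there exist
\begin{enumerate}[(a)]
\item a finite group $D_1$, an epimorphism $\rho\colon D_1\to D$ and a
homomorphism $s\colon G\to D_1$ with $\rho s=\id_G$;
\item an affine $p$-space $U_1$ for $D_1$ such that $D_1$ acts
regularly on $U_1\times U'$, where the action on $U'$ is through
$\rho$;
\item an affine map $A\to U_1$ that is $G$-equivariant with respect to
$s$.
\end{enumerate}
\end{lemma}

\begin{proof}
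Choose origins in $A$ and $U$ with $f(0)=0$. Write
$g\cdot a=\mu_g(a)+g\cdot0$ on $A$ and $d\cdot u=\nu_d(u)+d\cdot0$ on
$U$. Let
$$J=A\oplus\mathrm S^2(A)\oplus\dots\oplus\mathrm S^p(A)$$
be the positive part of the symmetric algebra of $A$ over $\Z$,
truncated above degree $p$. It is a finite commutative nilpotent ring,
so $1+J$ is a finite abelian $p$-group under multiplication.

Let $I$ be the augmentation ideal of the group ring $\Z[A]$. Define a
homomorphism $\kappa\colon(I,+)\to1+J$ by $\kappa([a]-[0])=1+a$. The
ideal $I^k$ is additively generated by the products
$\prod_{i=1}^k([a_i]-[0])$, and $\kappa$ sends such a product to
$$\prod_{E\subseteq\{1,\dots,k\}}\Big(1+\sum_{i\in E}a_i\Big)^{(-1)^{k-|E|}}
\equiv1+(-1)^{k-1}(k-1)!\,a_1\cdots a_k\pmod{J^{k+1}}.$$
This congruence is a specialization of one for formal power series
over $\Z$, which is checked by taking logarithms. It follows that
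$\kappa(I^k)\subseteq1+J^k$, and in particular $\kappa(I^{p+1})=1$.
For $k\leq p$ the integer $(k-1)!$ is prime to $p$, so the induced map
$I^k/I^{k+1}\to\mathrm S^k(A)$ is surjective. On the other hand,
$I^k/I^{k+1}$ is a quotient of the finite group $\mathrm S^k(A)$. So
these maps are bijective, and $\kappa$ induces an isomorphism
$I/I^{p+1}\cong1+J$. Consequently the elements $1+a$, $a\in A$,
generate $1+J$. Moreover, as $f$ has degree at most $p$, there is a
homomorphism
$$\psi\colon1+J\longrightarrow U\qquad\mbox{with }\psi(1+a)=f(a)\mbox{ for all }a\in A.$$

For $g\in G$, the additive map $a\mapsto\mu_g(a)(1+g\cdot0)^{-1}$ from
$A$ to $J$ extends to a ring endomorphism $\alpha_g$ of $J$. It
satisfies
\begin{equation}\label{alpha}
\alpha_g(1+a)=(1+g\cdot a)(1+g\cdot0)^{-1}\qquad\mbox{for all }a\in A.
\end{equation}
By (\ref{alpha}), $\alpha_1=\id$ and $\alpha_g\alpha_h=\alpha_{gh}$.
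So $G$ acts on $J$ by ring automorphisms. Furthermore,
$$\psi(\alpha_g(1+a))=f(g\cdot a)-f(g\cdot0)=\nu_g(f(a)),$$
so $\psi$ is a homomorphism of $G$-modules.

Let $\mathcal T$ be a left transversal of $G$ in $D$ containing $1$.
Form the direct sum of rings
$$J_1=U\oplus\bigoplus_{t\in\mathcal T}t\otimes J,$$
where $U^2=0$, and identify $J$ with $1\otimes J$. The group $D$ acts
on $J_1$ by ring automorphisms $\alpha_d$, namely by $\nu_d$ on $U$
and by the induced action on the other summands. The $D$-module
$1+J_1$ is the direct sum of $U$ and of the module induced from the
$G$-module $1+J$. Hence $\id_U$ and $\psi$ extend to an epimorphism of
$D$-modules $\Psi\colon1+J_1\to U$. Define
$$D_1=\{(n,d)\in(1+J_1)\rtimes D\mid\Psi(n)=d\cdot0\}.$$
This is a subgroup because $dd'\cdot0=d\cdot0+\nu_d(d'\cdot0)$. The
projection $\rho\colon D_1\to D$ is surjective, with kernel
$\ker(\Psi)$.

Let $U_1$ be the set $1+J_1$, regarded as an affine space over the
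\emph{additive} group of $J_1$. The group $D_1$ acts on it by the
affine maps $(n,d)\cdot z=n\,\alpha_d(z)$, and
$$\Psi((n,d)\cdot z)=d\cdot0+\nu_d(\Psi(z))=d\cdot\Psi(z).$$
Thus $\Psi\times\id\colon U_1\times U'\to U\times U'$ is an
equivariant surjection. The group $\ker(\rho)$ acts regularly on each
of its fibres, and $D$ acts regularly on $U\times U'$. This proves
(b).

Finally, let $s(g)=(1+g\cdot0,g)$ for $g\in G$, where $g\cdot 0$ is
computed in $A$. Then $s(g)\in D_1$ because $f$ is equivariant. By
(\ref{alpha}), $s$ is a homomorphism and
$s(g)\cdot(1+a)=1+g\cdot a$. So $a\mapsto1+a$ is the affine map
required in (c).
\end{proof}

\begin{theorem}\label{lifting}
Let $B$ and $D$ be finite left braces and let
$\theta\colon(B,\circ)\to(D,\circ)$ be an injective homomorphism of
groups. Assume that $(D_p,+)$ is elementary abelian for every
$p\in\pi$, and that the map $b\mapsto\theta(b)_{\pi'}$ is additive.
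Then there exist a finite left brace $D^*$, an epimorphism of groups
$\rho\colon(D^*,\circ)\to(D,\circ)$ and an embedding of left braces
$\theta^*\colon B\to D^*$ such that $\rho\theta^*=\theta$. Moreover,
$(D^*_{\pi'},+)$ can be identified with $(D_{\pi'},+)$ in such a way
that, for all $d\in D^*$, we have $d_{\pi'}=\rho(d)_{\pi'}$, and
$\lambda_d=\lambda_{\rho(d)}$ on this group.
\end{theorem}

\begin{proof}
Identify $G=(B,\circ)$ with a subgroup of $D$. Let $p_1,\dots,p_t$ be
the primes in $\pi$ that divide $|D|$. Then $D$ acts regularly on
$D_{p_1}\times\dots\times D_{p_t}\times D_{\pi'}$.

Let $p=p_1$. The group $G$ is transitive on the affine space $B_p$,
and the stabilizer of $0$ is the $p'$-group $B_{p'}$. So
Lemma~\ref{chain} gives equivariant maps
$B_p=A_0\to\dots\to A_n=D_p$ of degree at most $p$. Apply
Lemma~\ref{switch} to the last of them, taking for $U'$ the product of
the other factors. We get a group $D_1$, containing a copy of $G$, and
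an affine equivariant map $A_{n-1}\to U_1$. The composite
$A_{n-2}\to A_{n-1}\to U_1$ has degree at most $p$, so
Lemma~\ref{switch} applies again. After $n$ steps, $D_p$ has been
replaced by a $p$-space $U^*_p$ with an affine equivariant map
$B_p\to U_p^*$, and the other factors are unchanged.

Repeat this for $p_2,\dots,p_t$. We obtain a finite group $D^*$, an
epimorphism $\rho\colon D^*\to D$ and a lift $\theta^*\colon G\to D^*$
of $\theta$, such that $D^*$ acts regularly on
$$U^*=U^*_{p_1}\times\dots\times U^*_{p_t}\times D_{\pi'}.$$
The action on the last factor is through $\rho$. The maps
$B\to B_{p_i}\to U^*_{p_i}$ and $b\mapsto\theta(b)_{\pi'}$ are the
components of an affine $G$-equivariant map $f\colon B\to U^*$. Take
$f(0)$ as the origin of $U^*$, and give $D^*$ the corresponding
structure of a left brace. Since $\theta^*(b)\cdot f(0)=f(b)$, the map
$\theta^*$ is additive. The last component of $f(0)$ is $0$, and this
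gives the final assertion.
\end{proof}

\section{Simple solutions with prescribed prime divisors}\label{criterion}

Theorem~\ref{universal} gives a simple solution whose cardinality
involves all prime divisors of $|\G(X)|$. In this section we determine
which of these primes can be avoided. By Proposition~\ref{enlarge}, it
is enough to embed $X$ in a solution $S(D,Y,\epsilon,0)$ defined by a
$\pi$-triple. We first construct a triple that is compatible with the
multiplication of $G(X)$, and with the addition only at the primes in
$\pi'$. Theorem~\ref{lifting} will then correct the addition at the
primes in $\pi$.

\begin{definition}
A $\pi$-frame for a solution $X$ consists of a $\pi$-triple
$(D,Y,\epsilon)$, a homomorphism of groups
$\theta\colon(G(X),\circ)\to(D,\circ)$ and a map $\eta\colon X\to Y$,
such that $(D_p,+)$ is elementary abelian for all $p\in\pi$ and
$$\eta(\lambda_g(x))=\theta(g)\eta(x),\qquad\theta(x)_{\pi'}=\epsilon(\eta(x)),$$
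for all $g\in G(X)$ and $x\in X$.
\end{definition}

For every $\pi$-frame, the map $g\mapsto\theta(g)_{\pi'}$ is additive.
Indeed, let $c\colon G(X)\to D_{\pi'}$ be the additive map extending
$\epsilon\eta$. Then $c\lambda_g=\lambda_{\theta(g)}c$, so
$c(gh)=c(g)+\lambda_{\theta(g)}(c(h))$. By (\ref{cocycle}), the map
$g\mapsto\theta(g)_{\pi'}$ satisfies the same identity. The two maps
agree on $X$, so they are equal.

\begin{proposition}\label{frame}
If $\G(X)_{\pi'}$ is right nilpotent, then $X$ has a $\pi$-frame in
which $\eta$ is injective and $\ker(\theta)\subseteq\soc(G(X))$.
\end{proposition}

\begin{proof}
Let $G=G(X)$ and $M=\G(X)_{\pi'}$. There is a $\pi$-frame with $D=0$
and $|Y|=1$. Choose a $\pi$-frame for which the normal subgroup
$K=\phi(\ker(\theta))$ of $\G(X)$ has the least possible order. We
shall enlarge it in three ways.

First, suppose that there is a nonzero homomorphism
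$\chi\colon K\to\Z/(p)$ with $p\in\pi$. Let $H$ be the kernel of the
restriction of $\chi\phi$ to $\ker(\theta)$. By the
Kaloujnine--Krasner embedding, $\theta$ lifts to a homomorphism
$$\theta'\colon G\longrightarrow\Z/(p)\wr\theta(G)\subseteq\F_p[D]\rtimes D$$
whose kernel is the core of $H$ in $G$. Let the left brace
$\F_p[D]\rtimes D$ act on $Y$ through $D$. Keeping $\epsilon$ and
$\eta$, we get a $\pi$-frame with
$\phi(\ker(\theta'))\subseteq\ker(\chi)\neq K$. This contradicts the
choice of $K$. Since $K$ is solvable, we conclude that it has no
nontrivial quotient which is a $\pi$-group. By Lemma~\ref{socles}(a),
\begin{equation}\label{closure}
K\mbox{ is generated by the conjugates of }K\cap M.
\end{equation}

Second, let $\overline X$ be the set of $K$-orbits in $X$. The group
$\theta(G)\cong G/\ker(\theta)$ acts on it. Take $p\in\pi$, and let
$W$ be the $\F_p[D]$-module induced from the permutation module
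$\F_p[\overline X]$ of $\theta(G)$. Thus $\overline X\subseteq W$.
Replace $D$ by $W\rtimes D$ and $Y$ by $W\times Y$. Replace
$\epsilon$, $\theta$ and $\eta$ by
$$(w,y)\mapsto\epsilon(y),\qquad g\mapsto(0,\theta(g)),\qquad x\mapsto(Kx,\eta(x)).$$
This is a $\pi$-frame with the same $K$. So we may assume that
\begin{equation}\label{separate}
\eta(x)=\eta(x')\quad\mbox{implies}\quad x'\in Kx.
\end{equation}

Third, let $d=|M|$ and let $P$ be the permutation module over $\Z/(d)$
with basis $Y$. Let $\widetilde\eta\colon(G,+)\to P$ be the additive
extension of $\eta$. Then
$\widetilde\eta(gh)=\widetilde\eta(g)+\theta(g)\widetilde\eta(h)$, so
$\theta'(g)=(\widetilde\eta(g),\theta(g))$ defines a homomorphism of
groups $G\to P\rtimes D$. Let $P\rtimes D$ act on $Y$ through $D$, and
put $\epsilon'(y)=(y,\epsilon(y))$. Together with $\eta$, these data
form a $\pi$-frame. As $\ker(\theta')\subseteq\ker(\theta)$, the
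minimality of $K$ gives $\phi(\ker(\theta'))=K$. Now
$\ker(\theta')\subseteq\ker(\widetilde\eta)$. By (\ref{separate}), the
latter is contained in the additive subgroup generated by $dG$ and the
elements $k(x)-x$, with $k\in K$ and $x\in X$. Applying $\phi$ and
taking $\pi'$-components, we get
\begin{equation}\label{stuck}
K\cap M\subseteq K*M,
\end{equation}
where $K*M$ is the additive subgroup generated by all
$\lambda_k(m)-m$, with $k\in K$ and $m\in M$.

We now use the notation of Lemma~\ref{socles} for $B=\G(X)$. Suppose
that $K\cap M\subseteq M_{i+1}$. Then $K\cap M$ lies in the normal
subgroup $K_i$, so $K\subseteq K_i$ by (\ref{closure}). Hence
$K*M\subseteq M_i$, and $K\cap M\subseteq M_i$ by (\ref{stuck}). Since
$M_n=M$ for some $n$, it follows that $K\cap M=0$. By (\ref{closure}),
$K$ is trivial. Thus $\ker(\theta)\subseteq\ker(\phi)=\soc(G)$, and
$\eta$ is injective by (\ref{separate}).
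\end{proof}

\begin{theorem}\label{main}
Let $X$ be a solution and let $\pi$ be a non-empty set of primes. The
following conditions are equivalent.
\begin{enumerate}[(i)]
\item $X$ embeds in a simple solution whose cardinality is a
$\pi$-number.
\item $X$ embeds in an indecomposable solution whose cardinality is a
$\pi$-number.
\item The left brace $\G(X)_{\pi'}$ is right nilpotent.
\end{enumerate}
If these conditions hold and $\pi$ is finite, then there is a
$\pi$-number $N_0$ such that $X$ embeds in a simple solution of
cardinality $N$ for every $\pi$-number $N$ divisible by $N_0$.
\end{theorem}

\begin{proof}
Suppose that $X$ embeds in an indecomposable solution $S$ such that
$|S|$ is a $\pi$-number. By (\ref{involved}), $\G(X)_{\pi'}$ is
involved in $\G(S)_{\pi'}$, which is right nilpotent by
Theorem~\ref{singularpart}. So (ii) implies (iii). A simple solution
that is not indecomposable has two elements and trivial permutation
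group. Hence (i) also implies (iii).

Assume (iii). Deleting from $\pi$ primes that do not divide $|\G(X)|$
does not change $\G(X)_{\pi'}$, so we may assume that $\pi$ is finite.
Take a $\pi$-frame as in Proposition~\ref{frame}. For
$a\in\soc(G(X))$ and $g\in G(X)$ we have $\lambda_g(a)=gag^{-1}$.
Hence the normal subgroup $\ker(\theta)$ of $G(X)$ is an ideal, and
$B=G(X)/\ker(\theta)$ is a finite left brace. The map $B\to D$ induced
by $\theta$ satisfies the hypotheses of Theorem~\ref{lifting}. We
obtain a finite left brace $D^*$, an epimorphism of groups
$\rho\colon D^*\to D$ and a homomorphism of left braces
$\theta^*\colon G(X)\to D^*$ with $\rho\theta^*=\theta$.

Let $D^*$ act on $Y$ through $\rho$. By the last assertion of
Theorem~\ref{lifting}, $(D^*,Y,\epsilon)$ is a $\pi$-triple and
$\theta^*(x)_{\pi'}=\epsilon(\eta(x))$ for $x\in X$. So we have an
injective map
$$\iota\colon X\longrightarrow S(D^*,Y,\epsilon,0),\qquad\iota(x)=(\eta(x),\theta^*(x)).$$
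For $x,x'\in X$,
\begin{align*}
\sigma_{\iota(x)}(\iota(x'))&=\big(\theta(x)\eta(x'),\lambda_{\theta^*(x)}(\theta^*(x'))\big)\\
&=\big(\eta(\sigma_x(x')),\theta^*(\sigma_x(x'))\big)=\iota(\sigma_x(x')).
\end{align*}
Thus $\iota$ is an embedding. Proposition~\ref{enlarge} now gives (i),
(ii) and the assertion about cardinalities.
\end{proof}

\begin{corollary}\label{primepower}
Let $X$ be a solution.
\begin{enumerate}[(a)]
\item Let $p$ be a prime. If $\G(X)_{p'}$ is right nilpotent, then $X$
embeds in a simple solution of cardinality $p^n$ for every
sufficiently large $n$. Otherwise $X$ embeds in no simple solution,
and in no indecomposable solution, whose cardinality is a power of
$p$.
\item $X$ is a multipermutation solution if and only if, for every
prime $p$, it embeds in a simple solution whose cardinality is a power
of $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is the case $\pi=\{p\}$ of Theorem~\ref{main}. If $\G(X)$ is
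right nilpotent, then so is every $\G(X)_{p'}$. For the converse in
(b), take a prime $p$ that does not divide $|\G(X)|$.
\end{proof}

The last result shows that Theorem~\ref{singularpart} is the only
restriction on the left braces involved in singular parts, even for
simple solutions of cardinality $p^n$.

\begin{corollary}\label{allsingular}
Let $p$ be a prime. A finite left brace $C$ of order prime to $p$ is
involved in the singular part of $\G(S)$, for some simple
indecomposable solution $S$ of $p$-power cardinality, if and only if
$C$ is right nilpotent. Moreover, every finite solvable group is a
quotient of a subgroup of the permutation group of some simple
solution of $p$-power cardinality.
\end{corollary}

\begin{proof}
The necessity follows from Theorem~\ref{singularpart}. Let $C$ be any
finite right nilpotent left brace. By \cite{BCJ}, there is a solution
$X$ with $\G(X)\cong C$ as left braces. By
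Corollary~\ref{primepower} and (\ref{involved}), $C$ is involved in
$\G(S)$ for a simple solution $S$ of cardinality $p^n>2$. If $p$ does
not divide $|C|$, then $C$ is involved in $\G(S)_{p'}$.

A finite solvable group embeds in an iterated wreath product of finite
abelian groups. This is the multiplicative group of a left brace
obtained from $0$ by repeatedly passing from $B$ to $V\rtimes B$. Such
a left brace is right nilpotent, because $V\subseteq\soc(V\rtimes B)$.
So the previous paragraph applies to it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCJ} D. Bachiller, F. Ced\'o and E. Jespers, Solutions of the
Yang--Baxter equation associated with a left brace, J. Algebra 463
(2016), 80--102.

\bibitem{CDS} A. Caranti, F. Dalla Volta and M. Sala, Abelian regular
subgroups of the affine group and radical rings, Publ. Math. Debrecen
69 (2006), 297--308.

\bibitem{Cast} M. Castelli, A characterization of finite simple
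set-theoretic solutions of the Yang--Baxter equation, Proc. Amer.
Math. Soc. 151 (2023), 5047--5057.

\bibitem{Castelli} M. Castelli, On the indecomposable involutive
solutions of the Yang--Baxter equation of finite primitive level,
Publ. Mat. 69 (2025), 429--444.

\bibitem{CT} M. Castelli and S. Trappeniers, Studying solutions of the
Yang--Baxter equation through skew braces, with an application to
indecomposable involutive solutions with abelian permutation group,
arXiv:2303.00581.

\bibitem{CCS} F. Catino, I. Colazzo and P. Stefanelli, Regular
subgroups of the affine group and asymmetric product of radical
braces, J. Algebra 455 (2016), 164--182.

\bibitem{CR} F. Catino and R. Rizzo, Regular subgroups of the affine
group and radical circle algebras, Bull. Aust. Math. Soc. 79 (2009),
103--107.

\bibitem{CedoSurvey} F. Ced\'o, Left braces: solutions of the
Yang--Baxter equation, Adv. Group Theory Appl. 5 (2018), 33--90.

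\bibitem{CGS} F. Ced\'o, T. Gateva-Ivanova and A. Smoktunowicz, On the
Yang--Baxter equation and left nilpotent left braces, J. Pure Appl.
Algebra 221 (2017), 751--756.

\bibitem{CJR} F. Ced\'o, E. Jespers and \'A. del R\'{\i}o, Involutive
Yang--Baxter groups, Trans. Amer. Math. Soc. 362 (2010), 2541--2558.

\bibitem{CO21} F. Ced\'o and J. Okni\'nski, Constructing finite simple
solutions of the Yang--Baxter equation, Adv. Math. 391 (2021), 107968.

\bibitem{CO22} F. Ced\'o and J. Okni\'nski, New simple solutions of
the Yang--Baxter equation and solutions associated to simple left
braces, J. Algebra 600 (2022), 125--151.

\bibitem{CO23} F. Ced\'o and J. Okni\'nski, Indecomposable solutions
of the Yang--Baxter equation of square-free cardinality, Adv. Math.
430 (2023), 109221.

\bibitem{CO24} F. Ced\'o and J. Okni\'nski, New simple solutions of
the Yang--Baxter equation and their permutation groups,
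arXiv:2401.12904.

\bibitem{COpn} F. Ced\'o and J. Okni\'nski, Simple solutions of the
Yang--Baxter equation of cardinality $p^n$, arXiv:2407.07907.

\bibitem{CJKV} I. Colazzo, E. Jespers, \L. Kubat and A. Van Antwerpen,
Simple solutions of the Yang--Baxter equation, arXiv:2312.09687.

\bibitem{DPT} C. Dietzel, S. Properzi and S. Trappeniers,
Indecomposable involutive set-theoretical solutions to the
Yang--Baxter equation of size $p^2$, arXiv:2403.18653.

\bibitem{drinfeld} V. G. Drinfeld, On some unsolved problems in
quantum group theory, in: Quantum Groups, Lecture Notes in Math. 1510,
Springer, Berlin, 1992, 1--8.

\bibitem{ESS} P. Etingof, T. Schedler and A. Soloviev, Set-theoretical
solutions to the quantum Yang--Baxter equation, Duke Math. J. 100
(1999), 169--209.

\bibitem{GI18} T. Gateva-Ivanova, Set-theoretic solutions of the
Yang--Baxter equation, braces and symmetric groups, Adv. Math. 338
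(2018), 649--701.

\bibitem{GIVdB} T. Gateva-Ivanova and M. Van den Bergh, Semigroups of
$I$-type, J. Algebra 206 (1998), 97--112.

\bibitem{KR} A. Kanrar and W. Rump, A decomposition problem for
involutive solutions to the Yang--Baxter equation, Bull. Belg. Math.
Soc. Simon Stevin 31 (2024), 688--702.

\bibitem{Passi} I. B. S. Passi, Group Rings and Their Augmentation
Ideals, Lecture Notes in Math. 715, Springer, Berlin, 1979.

\bibitem{R07} W. Rump, Braces, radical rings, and the quantum
Yang--Baxter equation, J. Algebra 307 (2007), 153--170.

\bibitem{Rump23} W. Rump, Primes in coverings of indecomposable
involutive set-theoretic solutions to the Yang--Baxter equation, Bull.
Belg. Math. Soc. Simon Stevin 30 (2023), 260--280.

\bibitem{V} L. Vendramin, Extensions of set-theoretic solutions of the
Yang--Baxter equation and a conjecture of Gateva-Ivanova, J. Pure
Appl. Algebra 220 (2016), 2064--2076.

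\end{thebibliography}

\end{document}
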